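# A short proof of the Au–Whitmeyer theorem on attraction versus persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Au and Whitmeyer determined the symmetric equilibria of a search market in which $n$ firms compete by posting how much information a visit will reveal. We give a short, self-contained proof of their full theorem. For $n\ge3$, uniqueness follows from one application of the arithmetic–geometric mean inequality and needs no information about which distributions firms can induce. Existence follows from the concavity of one plane curve. Two-point deviations settle $n=2$, including the knife-edge case with a continuum of equilibria.

## 1. Previous work and what is new

The result proved here is Theorem 4.3 of Au and Whitmeyer [1], together with the explicit description and binary implementation in their Lemmas 4.1 and 4.2. We use the numbering of the arXiv version.

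Each firm chooses the law of an "effective value", and the highest realized value wins. Such contests are well understood when the only constraints are the mean and the range [2, 3, 4, 5]. Here, not every law with the right mean and range can be induced, so many of the usual deviations are unavailable.

The only earlier proof I know is the original one. It derives the shape of an arbitrary equilibrium in seven claims. It excludes interior atoms by a constrained concavification method and shows that the payoff function is concave below the mean. It then excludes strict concavity through a differential equation. Finally it excludes kinks and flat pieces, with separate estimates for $n=2$, $n=3$ and $n\ge4$. Further derivative computations show that the surviving candidate is feasible.

Later work uses duality for related problems: pure equilibria with continuous priors [6], and signals sent before search [7]. Those results do not cover the mixed equilibria of [1].

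The new proof has three parts.

1. **Uniqueness for $n\ge3$ (Section 3).** A winner-take-all contest with at least three players has at most one symmetric equilibrium, *whatever* the common set of feasible laws. This removes the whole analysis of atoms, concavity and kinks. For continuous laws, the inequality we use is a case of a theorem of Klebanov and Volchenkova [8] on two-sample statistics, which generalizes one of Baringhaus and Henze [9]. We need atoms, and we prove the inequality from scratch with atoms allowed. I am not aware of an earlier application to equilibrium uniqueness.

2. **Existence (Section 5).** The mixed strategy is that of [1], written in quantile coordinates, and bounding deviations by an affine function is standard. The new step is a single convexity observation. It determines the probability of full disclosure, produces both parameter thresholds, and proves that the strategy is feasible.

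3. **Two firms (Section 6).** Two-point deviations force an equilibrium law to be symmetric about its mean, and then to be uniform apart from endpoint atoms.

No result from these papers is assumed in the proof.

## 2. The game and the theorem

Fix $n\ge2$ and $0<c<\mu<1$, and put
$$m=\mu-c,\qquad \bar U=1-c/\mu=m/\mu .$$
(The boundary case $c=\mu$, permitted in [1], is degenerate. Every effective value is then $0$, so there is only one law to choose.)

A *signal* is the law of a posterior $p\in[0,1]$ with mean $\mu$. *Full disclosure* is the signal with $p\in\{0,1\}$. The reservation value $U$ and the effective value $W$ of a signal are defined by
$$\mathbb E(p-U)^+=c,\qquad W=\min\{p,U\}.$$
A law is *inducible* if it is the law of $W$ under some randomization over signals. We identify laws with their distribution functions.

In the *competition over effective values*, each of $n$ firms chooses an inducible law. The values are drawn independently, the highest wins, and ties are broken uniformly. A firm's payoff is its probability of winning. This is the game in Theorem 4.3 of [1]. It arises because a consumer who follows Weitzman's search rule [10] buys from a firm with the highest effective value [11, 12, 13].

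To break ties, give each firm an independent uniform label $\xi\in[0,1]$ and rank the pairs $(W,\xi)$ lexicographically. A rival with law $H$ ranks below $(w,\xi)$ with probability
$$H[w,\xi]=(1-\xi)H(w-)+\xi H(w).$$
This is the standard distributional transform [14]. The value $w$ therefore beats $n-1$ such rivals with probability
$$\Pi_H(w)=\int_0^1H[w,\xi]^{n-1}\,d\xi\ \le\ H(w)^{n-1}. \tag{1}$$
Let $u(G,H)=\int\Pi_H\,dG$ be the payoff from $G$ when all rivals use $H$. By symmetry, $u(H,H)=1/n$. So an inducible $H$ is a *symmetric equilibrium* exactly when $u(G,H)\le1/n$ for every inducible $G$.

Let $\underline\mu=1/n$ and $\bar\mu=1-n^{-1/(n-1)}$. For $\alpha\in[0,1]$ write
$$a=\alpha(1-\mu),\qquad b=1-\alpha\mu,$$
so that $b-a=1-\alpha$. Call $\alpha$ *admissible* if at least one of the following holds:

- (i) $\mu\le\underline\mu$ and $\alpha=0$;
- (ii) $\underline\mu<\mu<\bar\mu$, $0<\alpha<1$, and $b^n-a^n=1-\alpha$;
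- (iii) $\mu\ge\bar\mu$ and $\alpha=1$;
- (iv) $n=2$ and $\mu=1/2$.

In all four cases,
$$b^n-a^n=1-\alpha. \tag{2}$$

For admissible $\alpha<1$, put
$$L(w)=a^{n-1}+\Big(\frac1n-a^{n-1}\Big)\frac wm,\qquad 
\hat U=m\,\frac{b^{n-1}-a^{n-1}}{1/n-a^{n-1}} .$$
Section 5 shows that $a^{n-1}<1/n$ and $\hat U\le\bar U$. Note that $L(m)=1/n$ and $L(\hat U)=b^{n-1}$. Let $H_\alpha$ be the law on $[0,\bar U]$ with
$$H_\alpha(w)^{n-1}=\min\{L(w),\,b^{n-1}\}\qquad(0\le w<\bar U). \tag{3}$$
It has mass $a$ at $0$ and mass $1-b$ at $\bar U$. For $\alpha=1$, put $\hat U=0$ and let $H_1$ have mass $1-\mu$ at $0$ and mass $\mu$ at $\bar U$.

**Theorem (Au and Whitmeyer).** *The symmetric equilibria are exactly the laws $H_\alpha$ with $\alpha$ admissible. If $(n,\mu)\ne(2,1/2)$, exactly one $\alpha$ is admissible, so the symmetric equilibrium is unique. If $(n,\mu)=(2,1/2)$, there is a continuum of symmetric equilibria. Each equilibrium is induced by a randomization over binary signals, and its payoff function is*
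$$
\Pi_{H_\alpha}(w)=
\begin{cases}
a^{n-1}/n, & w=0,\\[2pt]
a^{n-1}+(b^{n-1}-a^{n-1})\,w/\hat U, & 0<w\le\hat U,\ w<\bar U,\\[2pt]
b^{n-1}, & \hat U<w<\bar U,\\[2pt]
(1-b^n)/(n\alpha\mu), & w=\bar U,
\end{cases} \tag{4}
$$
*where the last entry is read as $1$ when $\alpha=0$.*

Formula (4) is the "linear structure" of [1]. It is just (1) evaluated at $H_\alpha$, so it remains to prove the other assertions.

## 3. Uniqueness for three or more firms

**Lemma 1.** *If $n\ge3$ and $G\ne H$ are any two laws on $\mathbb R$, then*
$$u(G,H)+u(H,G)>\frac2n .$$

*Proof.* Consider a firm with value $W\sim G$ and label $\xi$. Put $X=G[W,\xi]$ and $Y=H[W,\xi]$. Against $j$ rivals using $G$ and $k$ rivals using $H$, this firm wins with probability $\mathbb E[X^jY^k]$.

Taking $k=0$ gives $\mathbb EX^j=1/(j+1)$ for every $j$, by symmetry. A law on $[0,1]$ is determined by its moments, so $X$ is uniform. Moreover,
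$$u(G,H)=\mathbb E\,Y^{n-1},\qquad u(H,G)=1-(n-1)\,\mathbb E[X^{n-2}Y].$$
The second identity says that the winning probabilities sum to $1$ when one firm uses $H$ and $n-1$ firms use $G$. Since $1-2/n=(n-2)\,\mathbb EX^{n-1}$, we obtain
$$u(G,H)+u(H,G)-\frac2n=\mathbb E\Big[Y^{n-1}+(n-2)X^{n-1}-(n-1)X^{n-2}Y\Big].$$
Apply the arithmetic–geometric mean inequality to $Y^{n-1}$ and $n-2\ge1$ copies of $X^{n-1}$. The integrand is nonnegative, and it vanishes only where $X=Y$.

If the expectation were zero, then $Y=X$ almost surely, so $Y$ would be uniform. For every $w$, the event $W\le w$ implies $Y\le H(w)$, and the event $W>w$ implies $Y\ge H(w)$. Taking probabilities would give $G(w)\le H(w)$ and $1-G(w)\le1-H(w)$, contradicting $G\neq H$. ∎

**Corollary 2.** *Suppose $n\ge3$ players choose from any common set of laws on $\mathbb R$, the highest independent draw wins, and ties are broken uniformly. Then at most one law is a symmetric equilibrium.*

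*Proof.* If $G$ and $H$ are both symmetric equilibria, then $u(G,H)\le1/n$ and $u(H,G)\le1/n$. Lemma 1 forces $G=H$. ∎

In particular, for $n\ge3$ the "at most one" assertion remains true for any prior on quality and under any common restriction on the available signals.

## 4. Two facts about signals

**Lemma 3.**

(a) *Every signal has $W\ge0$ and $\mathbb EW=m$. Full disclosure induces $H_1$. Every other signal has $W<\bar U$.*

(b) *Suppose a law with mean $m$ puts mass $q\in(0,1)$ on $h$ and mass $1-q$ on $\ell$, where $0\le\ell<h$. If $h+c/q\le1$, then a binary signal induces it. This condition holds whenever $q\ge\mu$.*

*Proof.* (a) Since $W=p-(p-U)^+$, we have $\mathbb EW=m$. As $W\le U$, this gives $U\ge m>0$, and hence $W\ge0$. Also $U<1$, because $c>0$. Now $(p-U)^+\le p(1-U)$ on $[0,1]$, with strict inequality for $0<p<1$. Taking expectations gives $c\le\mu(1-U)$. Thus $U\le\bar U$, with equality exactly under full disclosure.

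(b) Let $p=h+c/q$ with probability $q$, and $p=\ell$ otherwise. Then $\mathbb Ep=m+c=\mu$ and $\mathbb E(p-h)^+=c$. So $U=h$, and $W$ has the required law. Finally, $qh\le m$ gives $h+c/q\le\mu/q$, which is at most $1$ when $q\ge\mu$. ∎

## 5. Existence

### 5.1 A concave curve

The function $g(t)=t-t^n$ is strictly concave on $[0,1]$, vanishes at both ends, and peaks at
$$\tau=n^{-1/(n-1)}=1-\bar\mu .$$
Define $r:[0,\tau]\to[\tau,1]$ by $g(r(x))=g(x)$. This is a continuous decreasing bijection. It is continuously differentiable on $[0,\tau)$, where
$$g'(r(x))\,r'(x)=g'(x). \tag{5}$$
In particular, $-r'(0)=1/(n-1)$.

*The function $r$ is concave, and strictly concave if $n\ge3$.* To see this, let
$$A(x,y)=\int_0^1\big((1-s)x+sy\big)^{n-1}\,ds .$$
For $x\ne y$ this equals $(y^n-x^n)/(n(y-x))$, and $A(\tau,\tau)=1/n$. So $A=1/n$ on the graph of $r$. The integral shows that $A$ is convex on $[0,1]^2$ and strictly increasing in $y$. Hence any point $(x,y)$ on a chord of the graph satisfies $A(x,y)\le1/n=A(x,r(x))$, which gives $y\le r(x)$. For $n\ge3$, $A$ is strictly convex, so these inequalities are strict inside the chord.

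**Lemma 4.** *Unless $(n,\mu)=(2,1/2)$, exactly one $\alpha$ is admissible. For every admissible $\alpha<1$, we have $a<\tau$, $r(a)=b$, and*
$$-r'(x)\ge\frac{\mu}{1-\mu}\qquad(a\le x<\tau). \tag{6}$$

*Proof.* If $n=2$, then $r(x)=1-x$ and $\underline\mu=\bar\mu=\tau=1/2$, and all the claims are immediate.

Let $n\ge3$. By strict concavity, $\kappa(x)=(1-r(x))/x$ is strictly increasing on $(0,\tau]$. It is continuous, with
$$\kappa(0+)=\frac1{n-1}=\frac{\underline\mu}{1-\underline\mu},\qquad 
\kappa(\tau)=\frac{\bar\mu}{1-\bar\mu}.$$
Thus $\underline\mu<\bar\mu$, and the ranges of $\mu$ in (i)–(iii) partition $(0,1)$. Case (iii) needs no further argument. In the other two cases, concavity means that it suffices to check (6) at $x=a$.

In case (i), we have $a=0$, $b=1=r(0)$, and $-r'(0)=1/(n-1)\ge\mu/(1-\mu)$.

In case (ii), take $\alpha\in(0,1)$, so that $0<a<b<1$. Equation (2) says $g(a)=g(b)$, which means $a<\tau$ and $r(a)=b$. Since $(1-b)/a=\mu/(1-\mu)$, this is equivalent to
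$$a<\tau\quad\text{and}\quad\kappa(a)=\frac{\mu}{1-\mu}.$$
Exactly one $a\in(0,\tau)$ satisfies this. The corresponding $\alpha=a/(1-\mu)$ lies in $(0,1)$ because $\tau<1-\mu$. Finally, $-r'(a)\ge\kappa(a)$ by concavity. ∎

### 5.2 The law $H_\alpha$ is inducible

Full disclosure induces $H_1$, so let $\alpha<1$ be admissible. Lemma 4 gives $a^{n-1}<\tau^{n-1}=1/n$. Define
$$Q(t)=L^{-1}(t^{n-1})=m\Big(1-\frac{g'(t)}{g'(a)}\Big),\qquad a\le t\le b .$$
This function increases strictly from $Q(a)=0$ to $Q(b)=\hat U$.

Draw $x\in[a,\tau)$ with density $(1-r'(x))/(b-a)$. This density integrates to $1$ because $r(a)=b$ and $r(\tau)=\tau$. Given $x$, set
$$T=\begin{cases} r(x)&\text{with probability } q(x)=\dfrac{-r'(x)}{1-r'(x)},\\[6pt] x&\text{otherwise.}\end{cases}$$
Then $T$ is uniform on $[a,b]$, since for every continuous $\varphi$,
$$(b-a)\,\mathbb E\varphi(T)=\int_a^\tau\big[\varphi(x)-r'(x)\varphi(r(x))\big]\,dx=\int_a^b\varphi(t)\,dt .$$

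By (5), $\mathbb E[g'(T)\mid x]=0$. By (6), $q(x)\ge\mu$. So, given $x$, the variable $Q(T)$ has a nonnegative two-point law with mean $m$, and its upper point has mass at least $\mu$. Lemma 3(b) supplies a binary signal, depending continuously on $x$, that induces this law. At $x=a$ the upper point is $\hat U$, so $\hat U\le\bar U$ by Lemma 3(a).

Now let a firm disclose fully with probability $\alpha$, and otherwise draw $x$ and post the corresponding binary signal. Full disclosure contributes mass $a$ at $0$ and mass $1-b$ at $\bar U$. The other signals have total probability $b-a$ and contribute mass $t-a$ to $(0,Q(t)]$ for each $t\in[a,b]$. Since $L(Q(t))=t^{n-1}$, the resulting law satisfies (3). It is therefore $H_\alpha$.

### 5.3 No deviation is profitable

Let all rivals use $H_\alpha$, with $\alpha$ admissible. Payoffs are linear in a firm's randomization, so it suffices to check single signals.

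A signal other than full disclosure has $0\le W<\bar U$ and $\mathbb EW=m$. If $\alpha<1$, then (1) and (3) bound its payoff by $\mathbb EL(W)=L(m)=1/n$. If $\alpha=1$, then $\mu\ge\bar\mu$, and (1) bounds its payoff by $(1-\mu)^{n-1}\le1/n$.

If $\alpha=0$, full disclosure earns $\mu\le1/n$. If $\alpha>0$, then by (4) and (2) it earns
$$(1-\mu)\frac{a^{n-1}}n+\mu\,\frac{1-b^n}{n\alpha\mu}=\frac{1+a^n-b^n}{n\alpha}=\frac1n .$$

Thus $H_\alpha$ is a symmetric equilibrium for every admissible $\alpha$. Together with Corollary 2 and Lemma 4, this proves the theorem for $n\ge3$.

## 6. Two firms

Let $n=2$, and let $H$ be a symmetric equilibrium. We show that $H=H_\alpha$ for an admissible $\alpha$.

**The case $\mu>1/2$.** We have $u(H,H_1)=1-u(H_1,H)\ge1/2$. Against $H_1$, full disclosure earns $1/2$, and every other signal earns at most $1-\mu<1/2$. A strategy inducing $H$ must therefore disclose fully with probability one. So $H=H_1$.

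**The case $\mu\le1/2$.** Let $W\sim H$. By (1), $\Pi_H(w)=\frac12\big(H(w-)+H(w)\big)$. Put $f(z)=\Pi_H(m+z)-\frac12$.

For $d,v\in(0,m]$, the law on $\{m-d,\,m+v\}$ with mean $m$ puts mass $d/(d+v)$ on its upper point. By Lemma 3(b), it is inducible if $\mu+v+cv/d\le1$. No inducible law earns more than $1/2$ against $H$, so
$$\frac{f(v)}v+\frac{f(-d)}d\le0\qquad\text{whenever}\qquad \mu+v+\frac{cv}d\le1. \tag{7}$$
The condition on the right holds at $v=d$, because $\mu+d+c\le2\mu\le1$. It holds there strictly for $d\in I$, where $I=(0,m]$ if $\mu<1/2$ and $I=(0,m)$ if $\mu=1/2$.

*Step 1: $H$ is symmetric about $m$.* Take $v=d$ in (7). Except at the countably many $d$ for which $m+d$ or $m-d$ is an atom, the inequality reads
$$\Pr(m-W>d)\le\Pr(W-m>d).$$
This also holds for $d>m$, where the left side is zero. The two sides have the same integral over $d>0$, because $\mathbb EW=m$. Hence they agree almost everywhere, and by right-continuity they agree for all $d\ge0$. So $H$ is symmetric about $m$. In particular, $W\in[0,2m]$ and $f$ is odd.

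*Step 2: $\Pi_H$ is affine.* Since $f$ is odd, the inequality in (7) becomes $f(v)/v\le f(d)/d$. For $d,v\in I$ close to any given point of $I$, the condition in (7) holds for both $(d,v)$ and $(v,d)$. Thus $f(d)/d$ is locally constant on the interval $I$, and hence constant. By oddness, $\Pi_H$ is affine on $(0,2m)$, and on all of $[0,2m]$ if $\mu<1/2$.

Since $H(w)=\Pi_H(w+)$, the two steps show that $H$ has equal masses, say $\alpha/2$, at $0$ and $2m$, and spreads the rest uniformly between them.

- If $\mu<1/2$, then $\alpha/4=\Pi_H(0)=\Pi_H(0+)=\alpha/2$. So $\alpha=0$ and $H=H_0$.
- If $\mu=1/2$, then $2m=\bar U$ and $H=H_\alpha$. Every $\alpha\in[0,1]$ is admissible and gives an equilibrium by Section 5. These laws have different masses at $0$, so they form a continuum.

This completes the proof of the theorem. ∎
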